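\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
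\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[$p$-adic $L$-functions in subexponential time]
{$p$-adic $L$-functions of totally real number fields in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $p$-adic zeta functions and quadratic $p$-adic $L$-functions of
totally real fields of given degree can be computed, to any given precision, in
subexponential time in the discriminant and the conductor. For characters of any
given order the same is true up to a constant root of unity. We also obtain, at
arbitrary precision, the square-root complexity asked for by Roblot.
\end{abstract}

\maketitle

\section{Introduction}

This article studies how the cost of computing a $p$-adic $L$-function grows with
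its conductor. Let $E$ be a totally real field of degree $d$ and discriminant
$D_E$. Let $\chi$ be a totally even character of $E$, of order $m$ and conductor
$\ff$, and put $Q:=\max(16,D_E\,\Nm\ff)$. The $p$-adic $L$-function of $\chi$ is
due to Kubota-Leopoldt \cite{KL} for $E=\Q$, and to Deligne-Ribet \cite{DR},
Barsky \cite{Bar} and Cassou-Nogu\`es \cite{CN} in general. It is encoded in its
Iwasawa power series, and the problem is to find the first $L$ coefficients of this
series modulo $p^M$.

Roblot \cite{Rob} gave a general algorithm based on Shintani's cone decompositions;
his introduction also surveys the older computations. Lauder-Vonk \cite{LV} gave
another, which interpolates classical values obtained from Hilbert modular forms.
Most recently, Knospe-Shen-Van Peski \cite{KSV} tested refinements of the model of
Ellenberg-Jain-Venkatesh \cite{EJV} by treating all quadratic characters up to a
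bound at once. For one Dirichlet character of conductor $f$, Roblot's method costs
$f^{1+\epsilon}$ operations, against $f^{1/2+\epsilon}$ for the complex
$L$-function, and he left open whether this gap can be closed. To our knowledge,
all published methods take at least a fixed power of $Q$, however low the
precision, except at the isolated points where a class number formula gives the
value.

Our main result is that no power of $Q$ is needed. For fixed $d$, $m$, $p$, $M$ and
$L$, we compute the series in expected time
\[
\exp\big(O(\sqrt{\log Q\,\log\log Q})\big).
\]
More generally, the time is $Q^{o(1)}$ as long as
$dmp^{M+1}L=o(\log Q/\log\log Q)$; see Theorem~\ref{th:main}. For zeta functions
and quadratic characters, on all branches, the series itself is obtained. For other
characters it is obtained up to a constant root of unity, which is removed if a
rough value of the root number is supplied. It follows that $\lambda$-invariants of
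moderate size can be found in subexponential time (Corollary~\ref{cor:lambda}). So
can, for instance, the number of quadratic residues less than $f/5$ modulo a prime
$f$ (Corollary~\ref{cor:sums}). A second and more classical algorithm costs
$(Q^{1/2}+m)Q^{\epsilon}$ times a polynomial in $p$, $M$ and $L$
(Theorem~\ref{th:sqrt}). This answers Roblot's question, over every totally real
field, for all characters of order at most $Q^{1/2}$.

The first algorithm never evaluates a long sum. The series is interpolated from
values $L(\eta;0)$, where $\eta$ runs through odd cyclotomic twists of $\chi$
(Section~\ref{sec:interp}). The \emph{ideal} generated by $L(\eta;0)$ can be read
from the Galois structure of a ray class group (Proposition~\ref{prop:ideal}), and
this group is found by index calculus (Subsections~\ref{ss:sample}
and~\ref{ss:rel}). Short Euler products give the first digits of the \emph{absolute
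values} of its conjugates. These two pieces of information make $L(\eta;0)$ a
shortest vector of an explicit lattice (Theorem~\ref{th:zero}). Finally, local
Gauss sums at $p$ show how to choose the shortest vectors coherently.

Several of these ideas have antecedents. Collecting relations until an Euler
product certifies the result is the method of Hafner-McCurley \cite{HM} and
Buchmann \cite{Buc}. It was made rigorous for all number fields, under the extended
Riemann hypothesis, by de Boer, Pellet-Mary and Wesolowski \cite{BPW}. We follow
them in randomizing an Arakelov class (see also \cite{Sch}), but need information
only on characters of finite order. Recovering a generator of an ideal from its
absolute values occurs in Buhler-Koblitz \cite{BK} and Gentry-Szydlo \cite{GS}.
Kedlaya's quantum algorithm \cite{Ked} recovers the zeta function of a curve from
the class numbers of its constant field extensions. The second algorithm combines
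interpolation, as in \cite{LV}, with the use of the functional equation to find
exact special values, as in Louboutin \cite{Lou1}.

The results have two limitations. The cost of the first algorithm is exponential in
$mp^ML$, and we do not obtain a bound that is both subexponential in $Q$ and
polynomial in $M$. Also, Roblot's question remains open for characters of order
much larger than $Q^{1/2}$.

\smallskip
\noindent\textbf{Note.} Theorem~\ref{th:main} uses no heuristic assumption. It rests
on two recent theorems, which we quote from preprints: the zero-free half-plane of
Cureton-Thorner (Theorem~\ref{th:CT}), for which the generalized Riemann hypothesis
could be substituted, and the theorem of Dasgupta-Kakde-Silliman
(Theorem~\ref{th:DKS}). Theorem~\ref{th:sqrt} uses neither.

\section{$p$-adic interpolation}\label{sec:interp}

Embeddings of $\bar\Q$ in $\C$ and in $\C_p$ are fixed. For a number field $K$, we
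write $\Z_K$ for its ring of integers, $\fd_K$ for its different and $D_K$ for the
absolute value of its discriminant; $\Nm$ is the absolute norm. A \emph{character}
$\psi$ of $K$ is a primitive Hecke character of finite order, also viewed as a
Galois character. Its conductor is $\ff_\psi$, its $L$-function is $L(\psi;s)$, the
cyclic extension it cuts out is $K_\psi$, and $Q_\psi:=D_K\Nm\ff_\psi$. We write
$L^{(p)}$ when the Euler factors above $p$ are removed.

\subsection{The Iwasawa power series}

Let $q:=p$ for odd $p$ and $q:=4$ for $p=2$. Write $x=\omega(x)\langle x\rangle$
for $x\in\Z_p^\times$, with $\omega(x)^{\varphi(q)}=1$ and
$\langle x\rangle\in1+q\Z_p$. As $\fa$ runs through the ideals of $E$ prime to $p$,
the numbers $\langle\Nm\fa\rangle$ generate a dense subgroup of some $1+p^e\Z_p$,
and $p^e\le qd$. Put $u:=1+p^e$. Let $\kappa$ be the totally odd character
$\omega\circ\Nm$. For a root of unity $\xi$ of $p$-power order, let $\rho_\xi$ be
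the totally even character $\fa\mapsto\xi^{\log_p\langle\Nm\fa\rangle/\log_pu}$.
Set $H(X):=\xi(1+X)-1$ if $\chi=\rho_\xi$ for some $\xi$, and $H(X):=1$ otherwise.

\begin{theorem}[Deligne-Ribet; see {\cite[\S1]{Wil}}, {\cite[\S4]{Rob}}]
There is a series $F(\chi;X)\in\Z_p[\chi][[X]]$ such that, for all integers
$k\ge1$ and all roots of unity $\xi$ of $p$-power order,
\begin{equation}\label{eq:interp}
F(\chi;\xi u^k-1)=H(\xi u^k-1)\,L^{(p)}(\chi\rho_\xi\kappa^{-k};1-k).
\end{equation}
\end{theorem}

The Iwasawa power series is $F/H$, and $L_p(\chi;s)$ is its value at $u^{1-s}-1$.
To compute $F$ \emph{to the precision $(p^M,X^L)$} is to compute it modulo this
ideal.

\subsection{Two sets of interpolation points}

\begin{lemma}\label{lem:points}
Let $M,L\ge1$, and let $\mathcal P$ be one of the sets
\begin{enumerate}
\item[(a)] $\{\xi u-1:\ \xi^{p^\nu}=1\}$, where $\nu$ is the largest integer with
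$p^\nu\le p^ML$;
\item[(b)] $\{u^{\varphi(q)j}-1:\ 1\le j\le M+L\}$.
\end{enumerate}
The polynomial of degree less than $\#\mathcal P$ that agrees with $F$ on
$\mathcal P$ lies in $\Z_p[\chi][X]$ and is congruent to $F$ modulo $(p^M,X^L)$.
\end{lemma}

\begin{proof}
This polynomial is the remainder in the Weierstrass division of $F$ by the
distinguished polynomial $P:=\prod_{x\in\mathcal P}(X-x)$. So it is enough to show
that $P\in(p^M,X^L)$. In case (a), $P=(1+X)^{p^\nu}-u^{p^\nu}$. Its constant term
is divisible by $p^\nu$, and for $1\le j<L$ the coefficient of $X^j$ has valuation
$\nu-v_p(j)\ge M$. In case (b), $P\in(p,X)^{M+L}$.
\end{proof}

\section{Values of $L$-functions at $s=0$}

\subsection{The functional equation}

Let $\psi$ be a character of $E$ that is totally even ($\iota:=0$) or totally odd
($\iota:=1$). Then
\[
\Lambda(\psi;s):=(Q_\psi/\pi^d)^{s/2}\,\Gamma\big((s+\iota)/2\big)^dL(\psi;s)
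\]
satisfies $\Lambda(\psi;s)=W(\psi)\Lambda(\bar\psi;1-s)$. Here $|W(\psi)|=1$, and
$W(\psi)=1$ if $\psi^2=1$. For totally odd $\eta$ this gives
\begin{equation}\label{eq:fe}
L(\eta;0)=W(\eta)\,Q_\eta^{1/2}\pi^{-d}L(\bar\eta;1)\ne0.
\end{equation}
By the theorem of Siegel-Klingen, $L(\psi;1-k)\in\Q(\psi)$ for $k\ge1$, and its
image under $\sigma\in\Gal(\Q(\psi)/\Q)$ is $L(\psi^\sigma;1-k)$.

The root number is a product $\prod_vW_v(\psi)$ of local factors \cite{Tat}. At an
infinite place the factor is $(-i)^\iota$. At a prime $\fp$ with exponent $a\ge0$
in $\ff_\psi$, it is
\begin{equation}\label{eq:gauss}
W_\fp(\psi)=\Nm\fp^{-a/2}\sum_{x\in(\Z_E/\fp^a)^\times}
\psi_\fp(\gamma/x)\,\be_\fp(x/\gamma),
\end{equation}
where $\psi_\fp$ is the local component, $\be_\fp$ is the standard additive
character, and $\gamma$ is a local generator of $\fd_E\ff_\psi$. Consequently, if
$\psi'$ is unramified outside $p\infty$ and $\mathfrak g$ is the prime-to-$p$ part
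of $\fd_E\ff_\psi$, then
\begin{equation}\label{eq:twist}
W(\psi\psi')=w(\psi)\,\psi'(\mathfrak g)\prod_{v\mid p\infty}W_v(\psi\psi'),
\qquad w(\psi):=\prod_{v\nmid p\infty}W_v(\psi).
\end{equation}

\begin{remark}\label{rk:local}
Values of $\psi_\fp$ are obtained from values of $\psi$ on ideals. By
multiplicativity, it is enough to treat $x\in\Z_E$ of valuation $0$ or $1$ at
$\fp$. Choose a totally positive $\alpha\in\Z_E$ congruent to $x$ modulo
$\fp^{a+2}$ and to $1$ modulo $\ff_\psi\fp^{-a}$. Then $\psi_\fp(x)^{-1}$ is the
value of $\psi$ on the prime-to-$\fp$ part of $(\alpha)$. If $c$ is a positive
integer in $\fp^2\ff_\psi$, we may reduce modulo $c$ the coordinates of $\alpha$ in
an LLL-reduced basis, and then add a multiple of $c$. Thus the conjugates of
$\alpha$ can be taken at most $(2d)^{O(d)}D_Ec$.
\end{remark}

\subsection{Short Euler products}

The next theorem extends to all number fields the result of \cite{OAI} on Dirichlet
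$L$-functions. A wider half-plane is given in \cite{Liu}; any fixed one is enough
for us.

\begin{theorem}[Cureton-Thorner {\cite[Theorem~1.1, Corollary~1.2]{CT}}]
\label{th:CT}
For every character $\psi$ of every number field, $L(\psi;s)$ has no zero with
$\Re(s)>31/32$.
\end{theorem}

\begin{lemma}\label{lem:primes}
Let $\psi$ be a character of a number field. Put $\delta_\psi:=1$ if $\psi$ is
trivial and $\delta_\psi:=0$ otherwise. For $y\ge2$ we have, with absolute
constants,
\begin{equation}\label{eq:pnt}
\sum_{\Nm\fp\le y}\psi(\fp)\log\Nm\fp=\delta_\psi y+O(y^{63/64}\log2Q_\psi),
\end{equation}
and, if $\psi$ is non-trivial,
\begin{equation}\label{eq:euler}
L(\psi;1)=\exp\big(O(y^{-1/64}\log2Q_\psi)\big)
\prod_{\Nm\fp\le y}\big(1-\psi(\fp)/\Nm\fp\big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Minkowski's bound, the degree $n$ of the field is $O(\log2Q_\psi)$. Apply the
explicit formula, truncated at height $y$ \cite[\S\S5--7]{LO}. The non-trivial
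zeros have real part in $[1/32,31/32]$, and $O(\log Q_\psi+n\log(|t|+2))$ of them
have ordinate in $[t,t+1]$. They therefore contribute
$O(y^{31/32}\log^2y\,\log2Q_\psi)$. The truncation error and the higher prime
powers contribute less. This proves \eqref{eq:pnt}, and \eqref{eq:euler} follows by
partial summation.
\end{proof}

\subsection{The ideal generated by $L(\eta;0)$}\label{ss:ideal}

Let $\eta$ be a totally odd character of $E$, of (even) order $m'$. Then
$K:=E_\eta$ is a CM field. Put
\[
n=2r:=[K:\Q],\qquad \Delta:=D_K,\qquad \cL:=\log(16\Delta),
\]
so that $n=O(\cL)$. Let $g$ generate $G:=\Gal(K/E)$, and put $\zeta:=\eta(g)$ and
$\Phi:=\Phi_{m'}(g)$, where $\Phi_{m'}$ is the cyclotomic polynomial. Then $\eta$
identifies $\Z[G]/(\Phi)$ with $\Z[\zeta]$. For a finite $\Z[\zeta]$-module $A$, we
denote by $[A]$ its Fitting ideal. This is the product of the annihilators of its
composition factors, and its norm is $\#A$.

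Let $\ell$ be the least prime greater than $d+1$ that does not divide $\Delta$;
thus $\ell=O(\cL)$. Let $T$ be the set of primes of $E$ above $\ell$. Let $S$
consist of the infinite places of $E$ and the primes ramified in $K/E$, and let
$\Sigma$ be the set of finite primes of $K$ above $S$. We write $\Cl_\ell(K)$ for
the ray class group modulo $\ell$, and $C$ for its quotient by the classes of
$\Sigma$. This is the $(S,T)$-class group of $K$. Let $\mathcal X$ be the group of
degree zero divisors supported on the places of $K$ above $S$. Finally, put
$\delta:=\prod_{\fp\in T}(1-\bar\eta(\fp)\Nm\fp)\neq0$.

\begin{theorem}[Dasgupta-Kakde-Silliman]\label{th:DKS}
There is an exact sequence of $\Z[G]$-modules $0\to C\to\nabla\to\mathcal X\to0$
such that $[\nabla/\Phi\nabla]=\delta\,L(\bar\eta;0)\,\Z[\zeta]$.
\end{theorem}

\begin{proof}
Take for $\nabla$ the Ritter-Weiss module $\nabla_S^T(K)$; the exact sequence is in
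\cite[Appendix~A]{DK}. By \cite[Theorem~1]{DKS}, its base change to
$\Z[G]/(g^{m'/2}+1)$ is presented by a square matrix whose determinant is a unit
times the Stickelberger element $\Theta_{S,T}$. The prime $2$ is not inverted in
that theorem. Now apply $\eta$. Since $\eta$ is faithful, it is ramified at every
prime of $S$, and so $\eta(\Theta_{S,T})=\delta L(\bar\eta;0)$.
\end{proof}

The construction of $\nabla$ involves fundamental classes, and we prefer not to
compute it. The next result removes it from the formula. It is an explicit form of
the strong Stark conjecture for $\eta$, on which see \cite{Nic}.

\begin{proposition}\label{prop:ideal}
For $v\in S$, let $g_v$ be the number of places of $K$ above $v$. Then
\[
L(\bar\eta;0)\,\Z[\zeta]
=\frac{\prod_{v\in S}(\zeta^{g_v}-1)}{(\zeta-1)\,\delta}\;[C/\Phi C].
\]
\end{proposition}

\begin{proof}
Let $A$ be a finitely generated $\Z[G]$-module such that $\Phi$ is invertible on
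$A\otimes\Q$. The kernel $A_\Phi$ and the cokernel of $\Phi$ on $A$ are finite
$\Z[\zeta]$-modules, and we put $\fh(A):=[A/\Phi A]\,[A_\Phi]^{-1}$. By the snake
lemma, $\fh$ is multiplicative in short exact sequences. It is trivial on simple
modules, where $\Phi$ is zero or invertible, and hence on all finite modules. In
particular $[C_\Phi]=[C/\Phi C]$.

Let $j$ be a proper divisor of $m'$. Then $\Phi$ is injective on $\Z[G]/(g^j-1)$,
and $\fh$ of this module is $(\zeta^j-1)$. Each $g_v$ is such a divisor, and
$\mathcal X$ is the kernel of the surjection
$\bigoplus_{v\in S}\Z[G]/(g^{g_v}-1)\to\Z[G]/(g-1)$. Hence $\mathcal X_\Phi=0$ and
$\fh(\mathcal X)=(\zeta-1)^{-1}\prod_v(\zeta^{g_v}-1)$. It follows that
$\nabla_\Phi=C_\Phi$ and
\[
[\nabla/\Phi\nabla]=\fh(\nabla)\,[C_\Phi]=\fh(\mathcal X)\,[C/\Phi C].
\]
We conclude by Theorem~\ref{th:DKS}.
\end{proof}

\section{Computational methods}

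Our algorithms make random choices, but their final output is always correct. The
\emph{cost} is the expected number of bit operations. A number field is given by
the multiplication table of an LLL-reduced integral basis. We use freely the usual
polynomial time algorithms for ideals, prime decomposition, Frobenius elements,
Smith normal forms and $p$-maximal orders (for the last, see \cite{BL}). We also
use two slower ones.
\begin{itemize}
\item An integer $x\ge16$ can be factored at cost
$\exp(O(\sqrt{\log x\log\log x}))$ \cite{LP}.
\item A lattice of rank $n$ with rational Gram matrix has a Korkine-Zolotarev basis
that can be found at cost $n^{O(n)}$ times a polynomial in the input length
\cite{Kan}. Its first vector is a shortest one, and the product of its lengths is
at most $n^n$ times the covolume \cite{LLS}.
\end{itemize}
A real Gram matrix is replaced by a close rational approximation. Implied constants
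are absolute, except in Subsection~\ref{ss:neg} and Theorem~\ref{th:sqrt}.

\subsection{Sampling in a ray class}\label{ss:sample}

We keep the notation of Subsection~\ref{ss:ideal}. For a large absolute constant
$c_0$, put $B:=\lceil\exp(c_0\sqrt{\cL\log\cL})\rceil\ge\cL^{c_0}$. Let $\cB$ be
the union of $\Sigma$ and the set of primes of $K$ of norm at most $B$ that do not
divide $\ell$. It is stable under $G$, and $b:=\#\cB$ is $B^{O(1)}$. For
$x\in\Z^\cB$, write $\fa_x:=\prod\fp^{x_\fp}$.

\begin{lemma}\label{lem:base}
The set $\cB$ generates $\Cl_\ell(K)$, and it contains at least $B/(2\log B)$
primes of norm at most $B$.
\end{lemma}

\begin{proof}
The characters $\psi$ of $\Cl_\ell(K)$ have $\log2Q_\psi=O(\cL^2)$. By
\eqref{eq:pnt}, if $c_0$ is large, the sum of $\psi(\fp)\log\Nm\fp$ over the primes
$\fp\nmid\ell$ of norm at most $B$ is within $B/4$ of $\delta_\psi B$. The trivial
character gives the second assertion. Comparing with it, we see that no other
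character is trivial on $\cB$.
\end{proof}

Let $\sigma_1,\dots,\sigma_r$ be the embeddings of $K$ in $\C$, up to conjugation.
Give $\cH:=\{t\in\R^r:\sum t_v=0\}$ the sup norm $|\cdot|_\infty$, and put
\[
\Log\alpha:=\big(\log|\sigma_v\alpha|-\tfrac1n\log\Nm(\alpha)\big)_v\in\cH
\qquad(\alpha\in K^\times).
\]
A \emph{pair} $(\fa,t)$ consists of a fractional ideal prime to $\ell$ and a point
of $\cH$. The pairs form a group. For $\alpha\equiv1\pmod\ell$, in the
multiplicative sense, we call $(\fa,t)$ and $(\alpha^{-1}\fa,t-\Log\alpha)$
\emph{equivalent}. An integral ideal $\fb$ is \emph{near} $(\fa,t)$ if
$\fa\fb=(\alpha)$ for some $\alpha\equiv1\pmod\ell$ with
$|\Log\alpha-t|_\infty\le1$. This depends only on the equivalence class of the
pair.

\begin{lemma}\label{lem:sample}
Let $Y\ge\Delta$, $x\in\Z^\cB$ and $t\in\cH\cap\Z^r$ be given by integers of
$\cL^{O(1)}$ bits. There is a procedure of cost $b\,\cL^{O(1)}n^{O(n)}$ that either
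fails or returns an integral ideal $\fb$, with $\log\Nm\fb\le\cL^{O(1)}$, such that
$\fa_x\fb$ is trivial in $\Cl_\ell(K)$. Every ideal of norm at most $Y$ that is
near $(\fa_x,t)$ is returned with probability at least $n^{-O(n)}\Delta^{1/2}/Y$.
\end{lemma}

\begin{proof}
For any pair $(\fa,t)$, embed $\fa$ in the Euclidean space $\C^r$ by
$\alpha\mapsto(\Nm\fa^{-1/n}\exp(-t_v)\,\sigma_v\alpha)_v$. The image has covolume
$2^{-r}\Delta^{1/2}$, and the $v$-th coordinate of $\alpha\ne0$ has absolute value
\begin{equation}\label{eq:coord}
\Nm(\alpha\fa^{-1})^{1/n}\exp\big((\Log\alpha)_v-t_v\big).
\end{equation}
In particular, non-zero vectors have length at least $1$.

We first replace $(\fa_x,t)$ by an equivalent pair of small size. The lengths of an
LLL-reduced basis of $\fa$ have product at most $2^{O(n^2)}\Delta^{1/2}$, so each
is at most $\exp(O(\cL^2))$. As $\fa$ is prime to $\ell$, linear algebra gives a
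combination $\alpha\equiv1\pmod\ell$ of this basis with coefficients in $[0,\ell)$.
By \eqref{eq:coord}, both $\log\Nm(\alpha\fa^{-1})$ and $|t-\Log\alpha|_\infty$ are
$O(\cL^3)$. Thus the equivalent pair $(\alpha^{-1}\fa,t-\Log\alpha)$ has size
$\cL^{O(1)}$, whatever the pair we started from. We build $(\fa_x,t)$ from the
pairs $(\fp,0)$ and a basis of $\cH\cap\Z^r$ by binary powering, and reduce in this
way after each step. There are $\cL^{O(1)}$ squarings and $b\,\cL^{O(1)}$ other
steps. A working precision of $\cL^{O(1)}$ bits therefore keeps the error in the
second component below $1/100$. From now on $(\fa,t)$ denotes the resulting pair.

The trace identifies the dual lattice with $\fa^{-1}\fd_K^{-1}$, with norm given by
$\|\beta\|^2=4\,\Nm\fa^{2/n}\sum_v\exp(2t_v)|\sigma_v\beta|^2$. Taking the
geometric mean of the terms, we get $\|\beta\|\ge\Delta^{-1/n}$ for $\beta\ne0$.
Compute a basis $\beta_1,\dots,\beta_n$ with
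$\prod\|\beta_i\|\le n^{O(n)}\Delta^{-1/2}$, and put $R:=3\sqrt r\,Y^{1/n}$. Since
$R\|\beta_i\|\ge1$, we can find integers $A_i$ with
$R\|\beta_i\|\le A_i\le4R\|\beta_i\|$. Draw $\alpha\in\fa$ by choosing the integers
$\Tr(\alpha\beta_i)\in[-A_i,A_i]$ uniformly and independently. Return
$\fb:=\alpha\fa^{-1}$ if $\alpha\equiv1\pmod\ell$, and fail otherwise.

There are $\prod(2A_i+1)\le n^{O(n)}Y\Delta^{-1/2}$ possible draws. If $\fb$ is
near $(\fa,t)$ and $\Nm\fb\le Y$, the corresponding $\alpha$ has length at most $R$
by \eqref{eq:coord}, so it is one of them.
\end{proof}

\subsection{Computation of relations}\label{ss:rel}

Let $\cR$ be the kernel of $\Z^\cB\to\Cl_\ell(K)$. By Lemma~\ref{lem:base}, its
index is $h:=\#\Cl_\ell(K)$. Let $U\subset\cH$ be the image under $\Log$ of the
units congruent to $1$ modulo $\ell$. Volumes in $\cH$ are measured in the first
$r-1$ coordinates. We write $V$ for the covolume of $U$ and $\mu$ for its covering
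radius; for $r=1$ these are $1$ and $0$. Rounding a suitable number of coordinates
up and the others down shows that every point of $\cH$ is within distance $1$ of
$\cH\cap\Z^r$.

\begin{lemma}\label{lem:sizes}
A ball of radius $1$ in $\cH$ contains at most $2^{O(n)}$ points of $U$. Each of
$hV$, $h$ and $\mu$ is at most $\Delta^{1/2}\cL^{O(n)}$.
\end{lemma}

\begin{proof}
The difference of two points of $U$ in the ball comes from a unit with all
conjugates at most $\exp(2)$ in absolute value. Two distinct algebraic integers
differ by at least $1$ in some embedding, so a packing argument gives the first
assertion.

We have $hV\le\ell^nh_KR_K$, where $h_K$ and $R_K$ are the class number and the
regulator. The residue of $\zeta_K$ at $1$ is at most $\cL^{O(n)}$ \cite{Lou2}, and
$K$ has at most $2n^2$ roots of unity. The class number formula gives the bound on
$hV$.

A ball of radius $1$ has volume at least $1$, since its translates by
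$\cH\cap\Z^r$ cover $\cH$. Its image in $\cH/U$ thus has volume at least
$2^{-O(n)}$. Hence $V\ge2^{-O(n)}$, which bounds $h$. Finally, join a point at
distance $\mu$ from $U$ to a nearest point of $U$. The points of this segment at
distances $0,3,6,\dots$ from $U$ are centers of balls of radius $1$ with disjoint
images in $\cH/U$. So $\mu\le2^{O(n)}V$.
\end{proof}

By the lemma, we can fix in advance an integer $Z\ge\max(h,\mu)$ with
$\log Z=O(\cL^2)$. Let $Y=B^k$ be the least power of $B$ that is at least $\Delta$,
and put
\[
\cE_K:=\exp\big(\sqrt{\cL\log\cL}+n\log\cL\big).
\]

\begin{algo}[Search for a relation]\label{algo:rel}\
\begin{description}
\item[Input] The field $K$ and the set $\cB$.
\item[Output] An element of $\cR$, or failure.
\end{description}
\begin{enumerate}
\item[\textbf{1.}] Choose uniformly $x\in\Z^\cB$ with entries in $[0,6bZ)$, and
$t\in\cH\cap\Z^r$ with $|t_v|\le3Z$ for $v<r$.
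\item[\textbf{2.}] Apply Lemma~\ref{lem:sample} to $Y$, $x$ and $t$.
\item[\textbf{3.}] If this gives an ideal $\fb$, and trial division shows that
$\fb=\fa_{x'}$ with $x'\in\Z^\cB$, return $x+x'$. Otherwise, fail.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:rel}
Let $\cR'$ be a proper subgroup of $\cR$. Then Algorithm~\ref{algo:rel} returns an
element of $\cR\setminus\cR'$ with probability at least $\cE_K^{-O(1)}$. Repeating
it until the outputs generate $\cR$ has cost $\cE_K^{O(1)}$.
\end{proposition}

\begin{proof}
Fix an integral ideal $\fb=\fa_{x'}$ of norm at most $Y$. Call $x$ \emph{good} if
$x+x'\in\cR\setminus\cR'$. Since $h\Z^\cB\subset\cR$, the group $\cR$ is generated
by vectors with entries in $[0,h]$, and one of these, say $z$, is not in $\cR'$.
The box $[0,6bZ-Z)^\cB$ contains disjoint integral cubes of side $h$ that fill a
proportion at least $(1-1/(3b))^b\ge1/2$ of the box in Step~1. In each cube, a
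proportion $1/h$ of the points $x$ satisfy $x+x'\in\cR$. For such an $x$, one of
$x$ and $x+z$ is good, and both can be drawn in Step~1. So the vector drawn is good
with probability at least $1/(4h)$.

Fix a good $x$. As $\alpha$ runs through the generators of $\fa_x\fb$ congruent to
$1$ modulo $\ell$, the points $\Log\alpha$ form a coset of $U$. The lattice $U$ has
a fundamental domain inside the ball of radius $\mu\le Z$. Its translates by the
points of the coset whose first $r-1$ coordinates lie in $[-2Z,2Z]$ cover the
region where these coordinates lie in $[-Z,Z]$. So there are at least
$(2Z)^{r-1}/V$ such points. Each is within distance $1$ of some $t$ allowed in
Step~1, and each $t$ arises at most $2^{O(n)}$ times. Hence $\fb$ is near
$(\fa_x,t)$ with probability at least $2^{-O(n)}/V$.

By Lemmas~\ref{lem:sample} and~\ref{lem:sizes}, the probability that $x$ is good
and Step~2 returns $\fb$ is at least
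\[
\frac{1}{4h}\cdot\frac{2^{-O(n)}}{V}\cdot\frac{n^{-O(n)}\Delta^{1/2}}{Y}
\ge\frac{\cL^{-O(n)}}{Y}.
\]
These events are disjoint for distinct $\fb$. By Lemma~\ref{lem:base}, products of
$k$ primes give at least $(B/(2\log B))^k/k!\ge Y(2k\log B)^{-k}$ choices of $\fb$.
As $k\log B=O(\cL)$ and $k=O(\sqrt{\cL/\log\cL})$, the first assertion follows.

Each output has Euclidean length at most $A=\exp(\cL^{O(1)})$. Consider the lattice
spanned by the outputs so far. Its rank increases at most $b$ times, and each time
its covolume is multiplied by at most $A$. Every other enlargement at least halves
the covolume, which is never less than $1$. So there are at most $b\,\cL^{O(1)}$
enlargements. This proves the second assertion.
\end{proof}

\subsection{Computation of values at $s=0$}

Put $f_0:=\varphi(m')$, and let $\sigma$ run through $\Gal(\Q(\zeta)/\Q)$.

\begin{algo}[Computation of $L(\eta;0)$]\label{algo:zero}\
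\begin{description}
\item[Input] The field $K$, the generator $g$ of $G$, and $\zeta=\eta(g)$.
\item[Output] The product of $L(\eta;0)$ by an $m'$-th root of unity.
\end{description}
\begin{enumerate}
\item[\textbf{1.}] Using \eqref{eq:fe} and \eqref{eq:euler}, compute approximations
$a_\sigma$ of $|L(\eta^\sigma;0)|^2$ with relative error at most $1/(100f_0)$.
\item[\textbf{2.}] Taking norms in Proposition~\ref{prop:ideal}, deduce an
approximation $\tilde h$ of $\#(C/\Phi C)$ with relative error at most $1/10$.
\item[\textbf{3.}] Repeat Algorithm~\ref{algo:rel} until the span $\cR'$ of its
outputs is such that
\[
C':=\Z^\cB/(\Z[G]\cR'+\Z^\Sigma+\Phi\Z^\cB)
\]
is finite of order less than $3\tilde h/2$.
\item[\textbf{4.}] Compute $[C']$. Let $\mathfrak J$ be the complex conjugate of
the ideal given by Proposition~\ref{prop:ideal}, with $C'$ in place of $C/\Phi C$.
\item[\textbf{5.}] Return a shortest non-zero vector of $\mathfrak J$ for the form
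$x\mapsto\sum_\sigma|\sigma x|^2/a_\sigma$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{th:zero}
Algorithm~\ref{algo:zero} computes $L(\eta;0)\in\Q(\zeta)$ exactly, up to an
$m'$-th root of unity, at cost $\cE_K^{O(1)}$.
\end{theorem}

\begin{proof}
The module $C'$ always maps onto $C/\Phi C$. If the kernel is non-trivial, the
order of $C'$ is at least twice as large. So Step~3 stops exactly when
$C'=C/\Phi C$, and at the latest when $\cR'=\cR$. Thus $\mathfrak J=y\,\Z[\zeta]$,
where $y:=L(\eta;0)$.

For $x=yz$ with $0\ne z\in\Z[\zeta]$, we have
$\sum_\sigma|\sigma x|^2/|\sigma y|^2=\Tr(z\bar z)$. This is an integer, and it is
at least $f_0$ by the inequality of the means. Equality holds only if all
$|\sigma z|$ are $1$, that is, if $z$ is a root of unity. The form used in Step~5,
even after rational approximation, agrees with this one up to a relative error
$1/(4f_0)$. Its value is therefore at most $f_0+1/4$ if $z$ is a root of unity, and
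at least $f_0+1/2$ otherwise. Since $m'$ is even, the output is as stated.

We turn to the cost. The conductor of $\eta$ is found from the relative
discriminants of the subextensions of $K/E$, by the conductor-discriminant formula.
The set $\Sigma$ is found by factoring $\Delta$. By Lemma~\ref{lem:primes}, Step~1
uses only primes of norm at most $\cL^{O(1)}$. Step~3 is covered by
Proposition~\ref{prop:rel}; the test takes $B^{O(1)}$ operations if we keep only
the outputs that enlarge $\cR'$. In Step~4 we factor
$\#C'\le\Delta^{1/2}\cL^{O(n)}$, and find by linear algebra the length of $C'$ at
each prime of $\Z[\zeta]$ dividing it. Step~5 costs $n^{O(n)}\cL^{O(1)}$. Each of
these costs is $\cE_K^{O(1)}$.
\end{proof}

\subsection{Computation of values at negative integers}\label{ss:neg}

This subsection is used only for Theorem~\ref{th:sqrt}. Here $d$ and $\epsilon>0$
are fixed, and constants may depend on them. The character $\chi$ is given by $\ff$,
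$m$ and a procedure that writes $\chi(\fa)$ as a power of
$\zeta_m:=\exp(2\pi i/m)$, for $\fa$ prime to $\ff$. A call counts as one
operation. Note that $m\le Q^{O(1)}$.

We treat all the conjugates $\chi^j$, $j\in(\Z/m\Z)^\times$, together. If the
$\theta_x$ are $m$-th roots of unity, sums $\sum_xc_x\theta_x^j$ of $A$ terms can
be evaluated for all $j$ with $O(A+m\log 2m)$ complex operations: collect the terms
with the same $\theta_x$ and apply a fast Fourier transform.

\begin{lemma}\label{lem:root}
All the $W(\chi^j)$ can be computed to $P$ bits at cost
$(Q^{1/2}+m)Q^\epsilon P^{O(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} and Remark~\ref{rk:local}, it is enough to evaluate
$\tau_j:=\sum_x\chi_\fp(x)^{-j}\be(x)$ for each $\fp^a$ exactly dividing $\ff$,
where $\be(x):=\be_\fp(x/\gamma)$. In this proof $\ell$ is the prime below $\fp$.

Suppose that $a\ge2$, so that $\ell\mid m$. Put $a':=\lfloor a/2\rfloor$ and
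$a'':=a-a'$. There is a unit $c$, unique modulo $\fp^{a'}$, such that
$\chi_\fp(1+y)=\be(cy)$ for $y\in\fp^{a''}$. We find it in at most $Q^{1/2}$
trials. Summing first over cosets of $1+\fp^{a''}$, we see that only the
$x\equiv jc\pmod{\fp^{a'}}$ contribute, and that
\[
\tau_j=\Nm\fp^{a'}\chi_\fp(jc)^{-j}\be(jc)\sum_{y\in\fp^{a'}/\fp^{a''}}\theta(y)^j,
\qquad\theta(y):=\chi_\fp(1+y)^{-1}\be(cy).
\]
The sum has at most $Q^{1/2}$ terms. We have
$\theta(y+y')=\theta(y)\theta(y')\be(cyy')$, with $\be(cyy')^\ell=1$ and
$\theta(\ell y)=1$. So $\theta^{2\ell}=1$, and a Fourier transform of length
$2\ell\le2m$ gives all the $\tau_j$.

Suppose that $a=1$. Let $\FF:=\Z_E/\fp$ have $\ell^s$ elements, and let $\psi$ be
the non-trivial character $\chi_\fp^{-j}$ of $\FF^\times$, with $\psi(0):=0$.
Choose a basis of $\FF$ over $\FF_\ell$ and put
\[
\vartheta(x):=\sum_{z\in\Z^s,\ z\equiv x\bmod\ell}\exp(-\pi\|z\|^2/\ell).
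\]
Define $\vartheta^*$ in the same way, using the dual basis for the pairing
$\be(xy)$. Poisson summation gives
$\sum_y\vartheta^*(y)\be(xy)=\ell^{s/2}\vartheta(x)$. Hence, for
$\alpha,\beta\in\FF$,
\begin{equation}\label{eq:window}
A(\alpha,\beta):=\sum_x\psi(x)\vartheta(x-\alpha)\be(\beta x)
=\frac{\tau_j}{\ell^{s/2}}\sum_y\bar\psi(y+\beta)\vartheta^*(y)\be(-\alpha y).
\end{equation}
Each sum needs only $O((\ell(P+\log\ell))^{s/2})$ terms. So \eqref{eq:window} gives
$\tau_j$ at the stated cost, provided that $A(\alpha,\beta)$ is not small.

Choose $\alpha$ and $\beta$ at random. We have $\max\vartheta=O(1)$, and both
$\sum\vartheta$ and $\sum\vartheta^2$ have order of magnitude $\ell^{s/2}$. The
mean of $|A|^2$ is $(1-\ell^{-s})\sum\vartheta^2\ge1/2$. The mean of $|A|^4$ is
\[
\sum_{x_1+x_2=x_3+x_4}\ \prod_{i}\vartheta(x_i)\cdot\ell^{-s}\sum_\alpha
\psi\big((\alpha+x_1)(\alpha+x_2)\big)\,\bar\psi\big((\alpha+x_3)(\alpha+x_4)\big).
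\]
The terms in which the $x_i$ are equal in pairs contribute $O(\ell^s)$. In the
others some $x_i$ occurs only once, so the inner sum is $O(\ell^{s/2})$ by Weil's
bound; they also contribute $O(\ell^s)$. By the Paley-Zygmund inequality,
$|A|\ge1/2$ with probability bounded below. After $O(\log 2m)$ draws on average,
this has happened for every $j$.
\end{proof}

\begin{proposition}\label{prop:neg}
For even $k\ge2$, the number $L(\chi;1-k)$ can be computed exactly at cost
$(Q^{1/2}+m)Q^\epsilon k^{O(1)}$.
\end{proposition}

\begin{proof}
Put $A:=(Q_\chi/\pi^d)^{1/2}$ and, for $s\in\{k,1-k\}$ and $c\ge k+1$,
\[
V_s(x):=\frac1{2\pi i}\int_{\Re(z)=c}z(1-z)\,\Gamma(z/2)^d\,x^{-z}\frac{dz}{z-s}.
\]
The function $z(1-z)\Lambda(\chi^j;z)$ is entire. Cauchy's formula and the
functional equation give
\[
k(1-k)\Lambda(\chi^j;1-k)=\sum_\fa\chi^j(\fa)V_{1-k}(\Nm\fa/A)
+W(\chi^j)\sum_\fa\bar\chi^j(\fa)V_k(\Nm\fa/A).
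\]
By Stirling's formula, $|V_s(x)|\le(c^{O(1)}/x)^c$. Let $P\ge k\log Q$, and take
for $c$ a large multiple of $P$. We see that the ideals of norm at most
$Q^{1/2}P^{O(1)}$ give the sums to $P$ bits. For these ideals, $V_s$ is computed in
$P^{O(1)}$ operations by moving the line of integration a distance $P^{O(1)}$ to
the left and adding up the residues, as in \cite{Dok}. With Lemma~\ref{lem:root},
we obtain all the $L(\chi^j;1-k)$ to $P$ bits at cost
$(Q^{1/2}+m)Q^\epsilon P^{O(1)}$.

Let $a>1$ be an integer congruent to $1$ modulo $\ff$. By \cite{DR},
$(a^{dk}-1)L^{(\ell)}(\chi;1-k)$ is integral at every prime $\ell\nmid a$. The
Euler factors above $\ell$ are units there, since $k\ge2$. The integers
$a_1:=\Nm\ff+1$ and $a_2:=2\Nm\ff+1$ are coprime, so
$y:=(a_1^{dk}-1)(a_2^{dk}-1)L(\chi;1-k)$ is in $\Z[\zeta_m]$. With
$P=O(k\log(kQ))$, one more Fourier transform gives the integers
$\Tr(y\zeta_m^{-i})$ by rounding. Finally,
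$my=\sum_{i=0}^{m-1}\Tr(y\zeta_m^{-i})\,\zeta_m^i$.
\end{proof}

\subsection{Computation of $p$-adic $L$-functions}

We begin with the bound that is polynomial in the precision.

\begin{theorem}\label{th:sqrt}
Fix $d$ and $\epsilon>0$, and let $\chi$ be given as in Subsection~\ref{ss:neg}.
For every prime $p$, the series $F(\chi;X)$ can be computed to the precision
$(p^M,X^L)$ at cost $(Q^{1/2}+m)\,Q^\epsilon(pML)^{O(1)}$.
\end{theorem}

\begin{proof}
For $k=\varphi(q)j$ we have $\kappa^k=1$. So \eqref{eq:interp} and
Proposition~\ref{prop:neg} give the values of $F$ on the set (b) of
Lemma~\ref{lem:points}. Lagrange's formula expresses the interpolation polynomial
through these values and rational numbers of $(pML)^{O(1)}$ bits. The result does
not depend on the embedding in $\C_p$, so it is integral at all the primes of
$\Z[\zeta_m]$ above $p$. After clearing denominators, we evaluate it in
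$\Z[\zeta_m]$ modulo $p^{M'}$, with $M'=(pML\log Q)^{O(1)}$. With fast polynomial
arithmetic, an operation in this ring costs $m^{1+\epsilon}(pM')^{O(1)}$.
\end{proof}

We come to the main result. Put
\[
\cE(N,Q):=\exp\Big(\sqrt{N\log Q\,\log(N\log Q)}+N\log(N\log Q)\Big).
\]
For bounded $N$ this is $\exp(O(\sqrt{\log Q\log\log Q}))$. It is $Q^{o(1)}$
whenever $N=o(\log Q/\log\log Q)$.

\begin{theorem}\label{th:main}
Let $E$ be a totally real field of degree $d$. Let $\chi$ be a totally even
character of $E$ of order $m$, given by the field $E_\chi$ and its value on a
generator of $\Gal(E_\chi/E)$. Let $p$ be any prime, let $M,L\ge1$, and put
$N:=dmp^{M+1}L$.
\begin{enumerate}
\item[(i)] At cost $\cE(N,Q)^{O(1)}$ one can compute $\varepsilon F(\chi;X)$ to the
precision $(p^M,X^L)$, for some root of unity $\varepsilon\in\Z_p[\chi]$.
\item[(ii)] If $W(\chi)$ is given with error at most $1/(100N)$, one can compute
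$F(\chi;X)$ itself at the same cost.
\item[(iii)] If $\chi=\chi_0\kappa^j$ with $\chi_0^2=1$, one can compute
$F(\chi;X)$ itself at the same cost, with no further input.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be as in Lemma~\ref{lem:points}(a). For $\xi^{p^\nu}=1$, put
$\eta_\xi:=\chi\rho_\xi\kappa^{-1}$. These characters are totally odd. Their orders
divide $N':=\operatorname{lcm}(m,\varphi(q),p^\nu)$, which is at most $N/d$.

The field $K$ cut out by $\eta_\xi$ has degree at most $N$. It is contained in the
field $K'$ obtained by adjoining to $E_\chi$ the roots of unity of order
$p^{e+\nu}\le2N$. The order generated by $\Z_{E_\chi}$ and these roots of unity is
maximal outside $p$. So $\Z_{K'}$, the group $\Gal(K'/E)$ and the fixed ring $\Z_K$
are found at cost $(N\log Q)^{O(1)}$. The conductor-discriminant formula gives
$D_{E_\chi}\le Q^m$. The root discriminant of a compositum is at most the product
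of those of its factors, so that of $K$ is at most $2NQ$. Hence
$\log D_K\le N\log(2NQ)$ and $\cE_K\le\cE(N,Q)^{O(1)}$. Theorem~\ref{th:zero}
therefore gives, within the stated cost, exact numbers
\[
x_\xi=\varepsilon_\xi L(\eta_\xi;0),\qquad\varepsilon_\xi^{N'}=1.
\]

Next we compare the $\varepsilon_\xi$. By \eqref{eq:fe} and \eqref{eq:twist}, we
have $L(\eta_\xi;0)=w(\chi)z_\xi$, where
\[
z_\xi:=(\rho_\xi\kappa^{-1})(\mathfrak g)\;Q_{\eta_\xi}^{1/2}\,\pi^{-d}\,
L(\bar\eta_\xi;1)\prod_{v\mid p\infty}W_v(\eta_\xi).
\]
The factor $w(\chi)$ contains the Gauss sums at the large primes, but it does not
depend on $\xi$. We claim that $z_\xi$ can be computed with relative error
$1/(100N)$. For $L(\bar\eta_\xi;1)$, this follows from \eqref{eq:euler} with
$y=(N\log Q)^{O(1)}$. At a prime above $p$, a unit congruent to $1$ modulo $p^2N'$
is an $N'$-th power, so the sum \eqref{eq:gauss} has at most $N^{2d}$ terms. By
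Remark~\ref{rk:local}, each term is found by factoring elements of $\Z_E$ whose
norms have logarithm $O(d^2\log 2d+d\log(NQ))$, and computing Frobenius elements.
All this has cost $\cE(N,Q)^{O(1)}$, which proves the claim.

Distinct $N'$-th roots of unity are at distance at least $4/N$. So the
approximations determine exactly the roots of unity
\[
\varepsilon_1/\varepsilon_\xi=(x_1z_\xi)/(x_\xi z_1).
\]
We now know $\varepsilon L(\eta_\xi;0)$ for all $\xi$, where
$\varepsilon:=\varepsilon_1$. This root of unity is in $\Q(\chi\kappa^{-1})$, hence
in $\Z_p[\chi]$. Multiplying by $H(\xi u-1)$ and by the Euler factors above $p$, we
obtain $\varepsilon F(\chi;\xi u-1)$, by \eqref{eq:interp} with $k=1$. We
interpolate in exact arithmetic in the field of $N'$-th roots of unity, and map the
result to $\C_p$. Lemma~\ref{lem:points}(a) gives (i).

For (ii), dividing $W(\chi)$ by its local factors above $p$ gives $w(\chi)$ with
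error at most $1/(50N)$. This determines $\varepsilon=x_1/(w(\chi)z_1)$. For (iii),
we have $W(\chi_0)=1$. So $w(\chi_0)$ is computed from local factors above
$p\infty$, and then $W(\chi)$ is given by \eqref{eq:twist}.
\end{proof}

With $L=M$, parts (ii) and (iii) give $H(u^{1-s}-1)L_p(\chi;s)$ modulo $p^M$ for
all $s\in\Z_p$. The factor $\varepsilon$ in (i) has no effect on the zeros, and we
get the following consequence.

\begin{corollary}\label{cor:lambda}
Assume that some coefficient of $F(\chi;X)$ is a unit, and let $\lambda$ be the
index of the first one. Then $\lambda$ can be computed, and the assumption
certified, at cost $\cE(dmp^2(\lambda+1),Q)^{O(1)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main}(i) with $M=1$ and $L=1,2,4,\dots$ until a unit appears.
\end{proof}

We end with an application in which no $p$-adic numbers occur.

\begin{corollary}\label{cor:sums}
Let $\psi$ be a quadratic Dirichlet character of conductor $f\ge16$. Let $N$ be
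prime to $f$, and let $0\le j\le N$. Then the integer $\sum_{0\le a<jf/N}\psi(a)$
can be computed at cost $\cE(N,f)^{O(1)}$.
\end{corollary}

\begin{proof}
Let $Z(b)$ be the value at $s=0$ of $\sum_{k\equiv b\ (N)}\psi(k)k^{-s}$. It equals
$-\frac1{fN}\sum\psi(k)k$, summed over $0<k\le fN$ with $k\equiv b\pmod N$. Since
$\psi$ has sum zero on this range, shifting $k$ by $f$ shows that $Z(b+f)-Z(b)$ is
the sum of $\psi(k)$ over $-f<k\le0$ with $k\equiv b\pmod N$. Write $k=b-Na$, and
add these identities for $b=0,f,\dots,(j-1)f$. We get
\[
\sum_{0\le a<jf/N}\psi(a)=\psi(-N)\big(Z(jf)-Z(0)\big).
\]
By orthogonality, each $Z(b)$ is an explicit linear combination of the numbers
$L(\psi\psi';0)$, where $\psi'$ has conductor dividing $N$. These vanish when
$\psi\psi'$ is even. Otherwise $\psi\psi'$ cuts out a field of degree at most $2N$
and root discriminant at most $fN$, and Theorem~\ref{th:zero} gives the value up to
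a root of unity of order at most $2N$. The conductors are coprime and $W(\psi)=1$,
so $W(\psi\psi')$ is computed from the Gauss sum of $\psi'$. The root of unity is
then determined by \eqref{eq:fe} and \eqref{eq:euler}.
\end{proof}

\end{document}
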